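\documentclass[12pt]{article}
\usepackage{tikz,geometry,amsthm,amssymb,amsmath,enumerate,float,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\allowdisplaybreaks

\title{On the maximum number of maximum\\ independent sets in $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $k\geq 2$, we study the $k$-connected graphs of large order $n$ and arbitrary independence number $\alpha$ that have the most maximum independent sets. Every such graph has $j\leq k$ vertices whose removal leaves $\alpha$ cliques and exactly $\lceil (k-j)\alpha/2\rceil$ further edges. The number $j$ changes from $0$ to $k$ at $\alpha\approx 1.2624\sqrt{n}$, whatever the value of $k$. We determine asymptotically, for every $\alpha$, how many maximum independent sets are lost by requiring $k$-connectivity. For $k=2$, we find the exact maximum for every $\alpha$. This extends a theorem of Mohr and Rautenbach on connected graphs, and goes beyond the range $k=2$, $\alpha=O(n^{1/3})$ recently treated by Wang.
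\end{abstract}

\section{Introduction}

Moon and Moser \cite{momo} determined how many maximal independent sets a graph of given order can have, and F\"uredi \cite{fu} and Griggs, Grinstead, and Guichard \cite{grgrgu} did so for connected graphs. If the independence number $\alpha$ is prescribed along with the order $n$, then a theorem of Zykov \cite{zy} shows that a disjoint union of cliques has the most maximum independent sets. Among connected graphs, it is best to attach all these cliques to a single vertex. This bound, conjectured by Derikvand and Oboudi \cite{deob}, was proved with all cases of equality by Mohr and Rautenbach \cite{mora}. Lehner and Wagner \cite{lewa} showed that the same graph is optimal for independent sets of each fixed size.

For $2$-connected graphs, Wang \cite{wa} recently proved that it is best to arrange the cliques in a cycle, provided that $\alpha\geq 3$ and $n\geq 3\alpha(\alpha-2)(\alpha+1)$. This result also covers independent sets of each fixed size. It rests on the description by Bougard and Joret \cite{bojo} of the $2$-connected graphs with the fewest edges. Here we treat maximum independent sets for every connectivity $k\geq 2$ and every $\alpha$, assuming only that $n$ is large in terms of $k$. It turns out that the cycle is optimal only up to a threshold of order $\sqrt n$. Beyond it, the extremal graphs have $k$ vertices that play the role of the special cutvertex in \cite{mora}.

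Graphs are finite and simple. As in \cite{mora}, we write $\sharp\alpha(G)$ for the number of maximum independent sets in $G$, and $\sharp\alpha(G,u)$ for the number of those containing the vertex $u$. Let $G(n,\alpha)$ be the disjoint union of $\alpha$ cliques of total order $n$ whose orders differ by at most one, and let $g(n,\alpha)$ be the product of these orders. Throughout, $k\geq 2$ and $2\leq\alpha\leq n-k$. Let $f_k(n,\alpha)$ be the maximum of $\sharp\alpha(G)$ over all $k$-connected graphs $G$ of order $n$ and independence number $\alpha$, and call the graphs attaining it {\it extremal}. The join of $K_k$ and $G(n-k,\alpha)$ shows that
$$f_k(n,\alpha)\geq g(n-k,\alpha).$$

Let $j\in\{0,\ldots,k\}\setminus\{k-1\}$. Take disjoint cliques $V_1,\ldots,V_\alpha$ and a set $X$ of $j$ of their vertices, the {\it hubs}, such that each $Q_i=V_i\setminus X$ has at least $k+1$ vertices. A {\it $j$-hub graph} is obtained by adding
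\begin{itemize}
\item one edge between $x$ and $Q_i$ whenever $x\in X\setminus V_i$, and
\item $\lceil (k-j)\alpha/2\rceil$ edges between different sets $Q_i$ that form a $(k-j)$-edge-connected multigraph when each $Q_i$ is contracted,
\end{itemize}
in such a way that no vertex outside $X$ is incident with two added edges. If $j=k$, $m_i=|Q_i|$, and $k_i=|V_i\cap X|$, then the number of maximum independent sets is
\begin{equation}\label{ehub}
\sum_{D\subseteq\{1,\ldots,\alpha\}}\ \prod_{i\in D}k_i\prod_{i\notin D}(m_i-|D|).
\end{equation}

For even $k$ and $n\geq(k+1)\alpha$, let $L_k(n,\alpha)$ be the $0$-hub graph with
$$|V_i|=\lfloor in/\alpha\rfloor-\lfloor (i-1)n/\alpha\rfloor$$
in which $k/2$ edges are added between $V_i$ and $V_{i+1}$ for each $i$ modulo $\alpha$. By inclusion and exclusion,
$$\sharp\alpha(L_k(n,\alpha))=\sum_M(-k/2)^{|M|}\prod_{i\notin V(M)}|V_i|,$$
where $M$ runs over the matchings of the cycle $1,2,\ldots,\alpha$, which is a double edge if $\alpha=2$.

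Let $Q_1,\ldots,Q_\alpha$ be the cliques of $G(n-2,\alpha)$, of orders $m_1\leq\dots\leq m_\alpha$. The graph $H(n,\alpha)$ has two further vertices $x$ and $y$. Join $x$ to all of $Q_1$. Join $y$ to all of $Q_2$ if $m_1=m_2$, and to all of $Q_1\cup\{x\}$ otherwise. Finally, join each of $x$ and $y$ to one vertex of every clique in which it has no neighbor yet, using different vertices for $x$ and $y$ unless the clique has order $1$. This graph is $2$-connected, has independence number $\alpha$, and satisfies
$$\sharp\alpha(H(n,\alpha))=g(n-2,\alpha)+2\prod_{i=2}^\alpha(m_i-1)+
\begin{cases}\prod_{i=3}^\alpha\max\{m_i-2,0\}&\text{if }m_1=m_2,\\ 0&\text{otherwise.}\end{cases}$$
Figure \ref{fig1} shows both constructions.

\begin{figure}[H]
\centering
\begin{tikzpicture}
\foreach \p in {(0,0),(2,0),(2,2),(0,2),(4.7,1),(10.3,1),(7.5,2),(7.5,0)} \draw \p circle (0.6);
\foreach \p in {(0.35,0),(1.65,0),(2,0.35),(2,1.65),(1.65,2),(0.35,2),(0,1.65),(0,0.35),(5,1),(10,1),(7.15,2),(7.15,0),(7.85,2),(7.85,0),(10.3,1.35),(4.7,0.65)} \fill \p circle (1.8pt);
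\draw (0.35,0)--(1.65,0) (2,0.35)--(2,1.65) (1.65,2)--(0.35,2) (0,1.65)--(0,0.35);
\draw (7.15,2)--(5,1)--(7.15,0) (7.85,2)--(10,1)--(7.85,0) (5,1)--(10.3,1.35) (10,1)--(4.7,0.65);
\node at (4.8,1.2) {$x$}; \node at (10.2,0.8) {$y$};
\end{tikzpicture}
\caption{The graphs $L_2(n,4)$ and, for $m_1=m_2$, $H(n,4)$. Circles are cliques.}\label{fig1}
\end{figure}

Without a connectivity condition, the answer is as follows.

\begin{theorem}[Zykov \cite{zy}]\label{tzy}
Every graph of order $n$ and independence number $\alpha$ has at most $g(n,\alpha)$ maximum independent sets.
\end{theorem}

Our first result locates $f_k(n,\alpha)$ between $g(n-k,\alpha)$ and $g(n,\alpha)$.

\begin{theorem}\label{tasy}
For fixed $k\geq 2$ and $n\to\infty$, uniformly for $2\leq\alpha\leq n-k$,
$$\frac{g(n,\alpha)-f_k(n,\alpha)}{g(n,\alpha)-g(n-k,\alpha)}=(1+o(1))\min\left\{\left\lceil\frac{k\alpha}{2}\right\rceil\frac{\alpha}{kn},\ 1-e^{-\alpha^2/n}\right\}.$$
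\end{theorem}

Let $\tau=1.5936\ldots$ be the positive solution of $1-e^{-\tau}=\tau/2$. Note that $\sqrt\tau\approx 1.2624$ and $e^{-\tau}<1/3$.

\begin{theorem}\label{tstr}
Let $k\geq 2$ and $\varepsilon>0$, and let $n$ be sufficiently large in terms of $k$ and $\varepsilon$. For $2\leq\alpha\leq n-k$, every extremal graph $G$ has a set $X$ of $j\leq k$ vertices, where $j\neq k-1$, such that $G-X$ consists of $\alpha$ disjoint cliques and exactly $\lceil(k-j)\alpha/2\rceil$ further edges, and the following hold.
\begin{enumerate}[(i)]
\item If $\alpha^2\leq(\tau-\varepsilon)n$, then $j=0$. If $\alpha^2\geq(\tau+\varepsilon)n$, then $j=k$.
\item If $j=0$, then the orders of the cliques differ by at most one. If, in addition, $k$ is even, then $G\cong L_k(n,\alpha)$.
\item If $j=k$ and $n\geq(k+1)\alpha+k$, then $G$ is a $k$-hub graph. Thus $f_k(n,\alpha)$ is the maximum of (\ref{ehub}) over all integers $m_i\geq k+1$ and $k_i\geq 0$ with $\sum m_i=n-k$ and $\sum k_i=k$.
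\item If $n<(k+1)\alpha+k$, then $G-X\cong G(n-k,\alpha)$.
\end{enumerate}
\end{theorem}

For $k=2$, we obtain an explicit answer for every $\alpha$, including the values close to the threshold.

\begin{theorem}\label{ttwo}
There is an absolute constant $n_0$ such that, for $n\geq n_0$ and $2\leq\alpha\leq n-2$,
$$f_2(n,\alpha)=\begin{cases}\max\big\{\sharp\alpha(L_2(n,\alpha)),\ \sharp\alpha(H(n,\alpha))\big\}&\text{if }n\geq 3\alpha+2,\\ \sharp\alpha(H(n,\alpha))&\text{otherwise.}\end{cases}$$
In the first case, every extremal graph is isomorphic to $L_2(n,\alpha)$ or $H(n,\alpha)$.
\end{theorem}

Some lower bound on $n$ is needed, since $\sharp\alpha(C_7)=7>6=\sharp\alpha(H(7,3))$. We do not compute $n_0$. For $k\geq 3$, we leave open the optimal structure within the window $\alpha^2\sim\tau n$ beyond what Theorem \ref{tstr} says, the best position of the further edges in (ii) for odd $k$, and the best choice of the edges at $X$ in (iv).

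The next section contains the proofs.

\section{Proofs of Theorems \ref{tasy}, \ref{tstr}, and \ref{ttwo}}

We write $q=n/\alpha$ and $m=\lfloor q\rfloor$. For $N\geq 0$ and $a\geq 1$, we regard $g(N,a)$ as the largest product of $a$ non-negative integers with sum $N$. For $N\geq a$,
\begin{equation}\label{eratio}
\frac{g(N+1,a)}{g(N,a)}=1+\frac{1}{\lfloor N/a\rfloor}
\qquad\text{and}\qquad
\frac{g(N-1,a)}{g(N,a)}=1-\frac{1}{\lceil N/a\rceil}.
\end{equation}
Applying this repeatedly, starting from $g(n-m,\alpha-1)=g(n,\alpha)/m$, gives
\begin{equation}\label{edeg}
g(n-d,\alpha-1)\leq\frac{g(n,\alpha)}{m}\exp\left(1-\frac{d}{m+1}\right)\qquad\text{for }0\leq d\leq n.
\end{equation}
If positive integers $m_1,\ldots,m_\alpha$ have sum at most $n$ and two of them differ by at least $2$, then moving one unit from the largest to the smallest shows that
\begin{equation}\label{ebal}
\textstyle\prod_i m_i\leq\big(1-(q+1)^{-2}\big)\,g\big(\sum_i m_i,\alpha\big).
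\end{equation}

Four lemmas precede the main argument.

\begin{lemma}\label{lhub}
For every admissible choice of $V_1,\ldots,V_\alpha$ and $X$, a $j$-hub graph exists. Every $j$-hub graph is $k$-connected and has independence number $\alpha$.
\end{lemma}
\begin{proof}
For the multigraph, we follow Harary \cite{ha}. Take $\lfloor(k-j)/2\rfloor$ copies of the cycle $1,\ldots,\alpha$. If $k-j$ is odd, and hence at least $3$, add the chords $\{i,i+\lfloor\alpha/2\rfloor\}$ for $1\leq i\leq\lceil\alpha/2\rceil$. A cut either contains four edges of the cycle, or splits the cycle into two arcs and then contains a chord, if there are chords. So the multigraph is $(k-j)$-edge-connected.

In any admissible multigraph, all degrees are $k-j$, except for at most one degree $k-j+1$. Hence $Q_i$ receives at most $k+1-|V_i\cap X|$ added edges, and their ends can be chosen distinct. Moreover, all but at most one $Q_i$ contain a vertex meeting no added edge, so the independence number is $\alpha$.

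Split the sets $Q_i$ into two non-empty groups. These are joined by $k$ disjoint paths, namely $k-j$ edges and a path of length two through each hub. Every hub has at least $k$ neighbors outside $X$. Therefore, after deleting fewer than $k$ vertices, every component contains one of the remaining non-empty cliques $Q_i$, and there is only one component.
\end{proof}

The next lemma is a stability version of Theorem \ref{tzy} that is uniform in $\alpha$. Its proof uses a random order of the vertices, as in the well-known proof of the Caro--Wei bound \cite{alsp}.

\begin{lemma}\label{lstab}
Let $G$ have order $n$ and independence number $\alpha$. If every collection of $\alpha$ disjoint non-empty cliques leaves at least $r$ vertices uncovered, then
$$\sharp\alpha(G)\leq g(n,\alpha)\exp\left(-\frac{r}{3(m+1)}\right).$$
\end{lemma}
\begin{proof}
Give the vertices independent exponential labels of rate $1$. For a maximum independent set $I$, let $A_I$ be the event that each vertex outside $I$ has a neighbor in $I$ with a smaller label. These events are pairwise disjoint, as one sees by considering the smallest label in the symmetric difference of two such sets. With $I(u)=N_G[u]\cap I\neq\emptyset$, we have
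$$\mathbb P(A_I)=\int_{(0,\infty)^I}\exp\Big(-\sum_{u\in V(G)}\min_{v\in I(u)}z_v\Big)\,dz.$$
Assign each vertex $u$ to some $p(u)\in I(u)$, and let $n_v=|p^{-1}(v)|$. Let $\lambda_v=m$ if $n_v\leq m$, and $\lambda_v=m+1$ otherwise. Write the integral as an expectation over independent exponential variables $z_v$ of rates $\lambda_v$. Jensen's inequality gives
$$-\log\mathbb P(A_I)\leq\sum_{v\in I}(\log\lambda_v-1)+\sum_{u\in V(G)}\Big(\sum_{v\in I(u)}\lambda_v\Big)^{-1}.$$
The term of $u$ is $1/\lambda_{p(u)}$ if $|I(u)|=1$, and at most $1/\lambda_{p(u)}-1/(3(m+1))$ otherwise. Since $I$ is maximum, the $\alpha$ sets $\{u:I(u)=\{v\}\}$ are cliques, so the second case occurs at least $r$ times. Thus
$$-\log\mathbb P(A_I)\leq\sum_{v\in I}\left(\log\lambda_v+\frac{n_v-\lambda_v}{\lambda_v}\right)-\frac{r}{3(m+1)}.$$
Let $\Lambda$ be the affine function that agrees with $\log$ at $m$ and $m+1$. Its slope lies between $1/(m+1)$ and $1/m$, so the term of $v$ is at most $\Lambda(n_v)$. As $\sum n_v=n$, we have $\sum\Lambda(n_v)=\log g(n,\alpha)$. The lemma follows from $\sum_I\mathbb P(A_I)\leq 1$.
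\end{proof}

\begin{lemma}\label{lbon}
Let $q\to\infty$. Consider disjoint sets that uniformly have size $(1+o(1))q$, and a set $F$ of $O(q)$ edges joining different sets. Choose one vertex from each set, uniformly and independently. Let $W$ be the expected number of edges of $F$ with both ends chosen, and let $\pi$ be the probability that there is no such edge. If $b$ pairs of edges of $F$ share a vertex, then
$$1-W\leq\pi\leq 1-W+W^2/2+(1+o(1))\,b/q^3.$$
If $F$ is a matching and each set meets $O(1)$ of its edges, then $\pi=1-W+W^2/2+O(q^{-3})$.
\end{lemma}
\begin{proof}
We use the Bonferroni inequalities. Pairwise disjoint edges are either never chosen together or chosen independently. Two edges sharing a vertex are chosen with probability at most $(1+o(1))q^{-3}$. This proves the first statement. In the second situation, only $O(q)$ pairs of edges meet a common set. So the second Bonferroni sum is $W^2/2-O(q^{-3})$, and the third is at most $W^3=O(q^{-3})$.
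\end{proof}

For $\ell=1$, the last lemma is due to De Luca and Zamboni \cite{deza}; see also Wang \cite{wa}. We adapt their method of reversing blocks.

\begin{lemma}\label{lcyc}
Let $\alpha\geq 3$ and $m\geq 2\ell+1$, where $\ell$ is a positive integer. Among the cyclic arrangements $m_1,\ldots,m_\alpha$ of the clique orders of $G(n,\alpha)$, the sum $\sum_M(-\ell)^{|M|}\prod_{i\notin V(M)}m_i$ over the matchings of the cycle is maximized only by the rotations of $m_i=\lfloor iq\rfloor-\lfloor(i-1)q\rfloor$.
\end{lemma}
\begin{proof}
For a sequence $w$ with entries in $\{m,m+1\}$, let $K(w)$ be the corresponding sum over the matchings of a path, with $K(\emptyset)=1$. Let ${}^-w$ and $w^-$ arise by deleting the first and the last entry, respectively. Put $\Delta(w)=K(w^-)-K({}^-w)$ and $\Delta(\emptyset)=0$. The recursion $K(aw)=aK(w)-\ell K({}^-w)$ and its mirror image give, by induction, $0<\ell K({}^-w),\ell K(w^-)<K(w)$ for $w\neq\emptyset$. They also give
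$$\Delta(awb)=(a-b)K(w)+\ell\Delta(w).$$
Hence $\Delta(w_1\ldots w_p)$ has the sign of the first non-zero difference $w_i-w_{p+1-i}$.

Cut the cycle into blocks $u$ and $v$ of length at least $2$. Reversing $u$ only affects the matchings that use exactly one of the two cut edges, and it changes the sum by $-\ell\Delta(u)\Delta(v)$. So $\Delta(u)\Delta(v)\geq 0$ in an optimal arrangement.

Fix $c$ and let $D_i=m_i-m_{c-i}$, with indices modulo $\alpha$. We claim that the non-zero $D_i$ alternate in sign around the cycle. Otherwise, $D_a=D_b\neq 0$ for two cyclically consecutive non-zero terms. As $D_{c-i}=-D_i$, the arc from $a$ to $b$ is disjoint from its mirror image. Let $u=m_b\ldots m_{c-b}$, and let $v$ be the remaining block. Then $\Delta(u)$ has the sign of $D_b$ and $\Delta(v)$ has the sign of $-D_a$, a contradiction.

Any two arcs of equal length $p$ are mirror images for some $c$, so their sums differ by at most one. Each such sum therefore differs from the average $pq$ by less than one. Rotate so that $m_1+\dots+m_i-iq$ is largest for $i=0$. Then $m_1+\dots+m_i=\lfloor iq\rfloor$ for all $i$.
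\end{proof}

We now prove the three theorems together.

\begin{proof}[Proof of Theorems \ref{tasy}, \ref{tstr}, and \ref{ttwo}]
Fix $k$, and consider any sequence of extremal graphs $G$ with $n\to\infty$. It suffices to verify the assertions along a subsequence, and we pass to subsequences freely. In particular, $q$ is bounded or tends to infinity, and $t=\alpha^2/n=\alpha/q$ tends to some $t_0\in[0,\infty]$. All asymptotic estimates are uniform over vertices and indices. Write $g=g(n,\alpha)$.

By (\ref{eratio}), $\sharp\alpha(G)\geq g(n-k,\alpha)\geq e^{-4k/q}g$. Lemma \ref{lstab} therefore yields a partition of $V(G)$ into non-empty cliques $C_1,\ldots,C_\alpha$ and a set $R$ with $|R|\leq 24k$. By Theorem \ref{tzy} and (\ref{edeg}), every vertex $u$ satisfies
\begin{equation}\label{evertex}
\sharp\alpha(G,u)\leq\frac gm\exp\left(1-\frac{d_G(u)}{m+1}\right).
\end{equation}

\begin{claim}\label{c1}
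If $q$ is bounded, then $G-X\cong G(n-k,\alpha)$ for some set $X$ of $k$ vertices, and $\sharp\alpha(G)=g(n-k,\alpha)+o(g)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c1}]
Suppose that the $k$-th largest degree stays bounded. Then the orders $|C_i|$ are bounded. Deleting $k-1$ vertices of largest degree leaves a connected graph of bounded maximum degree. In it, all but $O(1)$ of the $C_i$ have an edge to another one, so there are $\Omega(\alpha)$ disjoint pairs of cliques joined by an edge. A maximum independent set misses at most $|R|$ cliques. Hence
$$\sharp\alpha(G)\leq 2^{|R|}(\alpha+1)^{|R|}e^{-\Omega(\alpha)}\prod_i|C_i|=o(g),$$
a contradiction.

So there is a set $X$ of $k$ vertices whose degrees tend to infinity. By (\ref{evertex}), only $o(g)$ maximum independent sets meet $X$. Thus $G-X$ has independence number $\alpha$ and $\sharp\alpha(G-X)\geq(1-o(1))g(n-k,\alpha)$. By Lemma \ref{lstab}, $G-X$ can be partitioned into $\alpha$ cliques, and by (\ref{ebal}) their orders differ by at most one. An edge between two of them would destroy a proportion of at least $(q+1)^{-2}$ of the transversals, so there is no such edge.
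\end{proof}

For bounded $q$, we have $t_0=\infty$ and $g-g(n-k,\alpha)=\Omega(g)$, so Claim \ref{c1} proves Theorem \ref{tasy} in this case. For $q\to\infty$, put
$$\phi(s)=1-e^{-s}\qquad\text{and}\qquad\delta=q\left(1-\frac{\sharp\alpha(G)}{g}\right).$$

\begin{claim}\label{c2}
If $q\to\infty$, then $V(G)$ has a partition into parts $V_1,\ldots,V_\alpha$ of size $(1+o(1))q$, and a subset $X$ of size $j\leq k$ with $j\neq k-1$, with the following properties. Here $Q_i=V_i\setminus X$, a {\rm cross edge} is an edge between different sets $Q_i$, $\nu$ is the number of cross edges, and $\xi=2\nu-(k-j)\alpha$.
\begin{enumerate}[(a)]
\item Each vertex outside $X$ has $o(q)$ neighbors outside its part. If $t_0<\infty$, then each vertex in $X$ has $\alpha+o(q)$ such neighbors.
\item Two vertices of the same part are adjacent if both have $o(q)$ neighbors in each other part. In particular, every $Q_i$ is a clique.
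\item $\nu=O(q)$, $\xi=o(q)$, and $\delta=k\min\{t/2,\phi(t)\}+o(1)$.
\item $j=0$ if $t_0<\tau$, and $j=k$ if $t_0>\tau$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim \ref{c2}]
A $0$-hub graph on the cliques of $G(n,\alpha)$ has at least $(1-\lceil k\alpha/2\rceil/m^2)g$ maximum independent sets. For a $k$-hub graph with $\prod m_i=g(n-k,\alpha)$, the terms of (\ref{ehub}) with $|D|\leq 1$ sum to $(1-(k\phi(t)+o(1))/q)g$. Since $G$ is extremal,
\begin{equation}\label{eup}
\delta\leq k\min\{t/2,\phi(t)\}+o(1)\leq k+o(1).
\end{equation}

By (\ref{evertex}), we have $\prod|C_i|\geq(1-O(1/q))g$. By (\ref{edeg}), this product is at most $(1+o(1))se^{1-s}g$ for each $s=|C_i|/(m+1)$. Hence $|C_i|=(1+o(1))q$.

Fix $\gamma\in(0,1/2]$. Let $Y\supseteq R$ have bounded size, and let $F$ be a set of $O(q)$ edges between different sets $C_i\setminus Y$, at most $\gamma q$ of them at any vertex. Apply Lemma \ref{lbon} to these sets, with $b\leq\gamma q|F|$ and
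$$\prod_i|C_i\setminus Y|\leq g(n-|Y|,\alpha)=\big(1-(|Y|+o(1))/q\big)g.$$
Bounding the independent sets that meet $Y$ by (\ref{evertex}), we obtain
\begin{equation}\label{ekey}
\delta\geq\sum_{y\in Y}\phi\left(\frac{d_G(y)}{q}-1\right)+(1-\gamma)\frac{|F|}{q}-o(1).
\end{equation}
Let $Y_\gamma=R\cup\{u:d_G(u)\geq(1+\gamma/2)q\}$. This set has bounded size: otherwise (\ref{ekey}), with $F=\emptyset$ and a sufficiently large bounded subset of $Y_\gamma$ containing $R$, contradicts (\ref{eup}). Let $F_\gamma$ be the set of all edges between different sets $C_i\setminus Y_\gamma$. No vertex meets more than $\gamma q$ of them. Applying (\ref{ekey}) to subsets of $F_\gamma$ gives $|F_\gamma|\leq(2k+o(1))q$.

Any subsets $A_i\subseteq C_i\setminus Y_{1/2}$ with $|A_i|\geq q^{2/3}$ have an independent transversal, because a random transversal spans $O(q^{-1/3})$ edges on average. As $G$ has no independent set of size $\alpha+1$, each vertex of $R$ is adjacent to all but $o(q)$ vertices of some $C_i$. Adding it to such a clique defines the parts $V_i$. The same observation on transversals proves the first statement of (b).

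Let $qs(u)$ be the number of neighbors of $u$ outside its part, so that $s(u)=d_G(u)/q-1+o(1)$. Then (\ref{ekey}) gives
\begin{equation}\label{ekey2}
\delta\geq\sum_{y\in Y_\gamma}\phi(s(y))+(1-\gamma)\frac{|F_\gamma|}{q}-o(1).
\end{equation}
Each set $C_i\setminus Y_\gamma$ has at least $k$ neighbors outside itself, and a vertex $y\in Y_\gamma$ is a neighbor of at most $\min\{qs(y),\alpha\}+1$ of these sets. Therefore
\begin{equation}\label{econ}
\sum_{y\in Y_\gamma}\min\{s(y),t\}+2\frac{|F_\gamma|}{q}\geq kt-o(1).
\end{equation}
Let $X=\{u:s(u)\geq 1\}$. We may assume that $j=|X|$ is constant.

First, let $t_0=\infty$. By (\ref{econ}), the $k$-th largest value of $s$ tends to infinity. By (\ref{eup}) and (\ref{ekey2}) for arbitrarily small $\gamma$, all smaller-ranked values are $o(1)$, and $j=k$.

Next, let $t_0<\infty$. Put $\rho=\min\{1/2,\phi(t_0)/t_0\}$, with $\rho=1/2$ for $t_0=0$, and
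$$\psi(s)=\phi(s)-\rho\min\{s,t_0\}.$$
By the strict concavity of $\phi$, the function $\psi$ is non-negative on $[0,\infty)$, and its only zeros are $0$ and, if $t_0\geq\tau$, the point $t_0$. It is continuous, and it increases beyond $t_0$. Subtracting $\rho$ times (\ref{econ}) from (\ref{ekey2}), and using (\ref{eup}), gives
$$\sum_{y\in Y_\gamma}\psi(s(y))\leq 2k\gamma+o(1).$$
For $u\notin Y_\gamma$, we have $\psi(s(u))\leq s(u)\leq\gamma$. As $\gamma$ is arbitrary, $\max_u\psi(s(u))=o(1)$. Hence $s(u)=o(1)$ outside $X$ and $s(u)=t+o(1)$ on $X$, and $X$ is empty if $t_0<\tau$. This proves (a) and (b).

In both cases, $Y_\gamma=R\cup X$ for large $n$, so $\nu=|F_\gamma|+o(q)=O(q)$. Letting $\gamma\to 0$ in (\ref{ekey2}) gives $\delta\geq j\phi(t)+\nu/q-o(1)$, and so $j\leq k$ by (\ref{eup}). Let $d_i$ be the number of cross edges at $Q_i$, and let $z(x)$ be the number of sets $Q_i$ containing no neighbor of $x\in X$. Every $Q_i$ has at least $k$ neighbors outside itself, which yields
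\begin{equation}\label{exi}
d_i\geq k-j\qquad\text{and}\qquad\sum_{x\in X}z(x)\leq\sum_i\big(d_i-(k-j)\big)=\xi.
\end{equation}
Comparing
$$\delta\geq j\phi(t)+(k-j)\frac t2+\frac{\xi}{2q}-o(1)$$
with (\ref{eup}) proves (c) and (d). Finally, if $j=k-1$, then $t_0=\tau$ and $G-X$ is connected. This gives $\nu\geq\alpha-1$ and $\xi\geq\alpha-2$, contrary to $\xi=o(q)$.
\end{proof}

If $q$ is bounded, we let $j=k$ and $\nu=\xi=0$, and the $Q_i$ are the cliques of $G-X$ from Claim \ref{c1}. In all cases, put
$$m_i=|Q_i|,\qquad P=\prod_i m_i,\qquad\nu_0=\lceil(k-j)\alpha/2\rceil,$$
so that $\nu\geq\nu_0$. For $S\subseteq X$, let $\sharp_S$ count the maximum independent sets $I$ of $G$ with $I\cap X=S$.

We shall compare $G$ with a $j$-hub graph $G'$ that has the same sets $Q_i$ and $X$. Its corresponding numbers are denoted by $\sharp'_S$. If $\iota(x)$ is the index of the clique of $G'$ containing the hub $x$, and $\iota$ is injective on $S$, let
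$$T_S=\prod_{i\notin\iota(S)}(m_i-|S|).$$
If $q\to\infty$, then $j>0$ implies $t_0\geq\tau$, and therefore
\begin{equation}\label{eT}
T_{\{x\}}\leq(e^{-\tau}+o(1))\frac Pq,\qquad\text{and}\qquad T_S=O\left(\frac{P}{q^2}\right)\text{ for }|S|\geq 2.
\end{equation}

\begin{claim}\label{c3}
If $j\leq k-2$, then $\nu=\nu_0$. If $j=0$, then also the $m_i$ differ by at most one, and $g-\sharp\alpha(G)=(1+o(1))g\nu_0/q^2$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c3}]
Here $q\to\infty$ and $\alpha=O(q)$. By Claim \ref{c2}(a) and (\ref{exi}), every $x\in X$ has exactly one neighbor in all but $o(q)$ of the sets $Q_i$, and $o(q)$ neighbors in each part other than its own. So every $V_i$ is a clique by Claim \ref{c2}(b). Let $G'$ be a $j$-hub graph on these cliques. Only sets $S$ on which $\iota$ is injective contribute in $G$ or in $G'$.

We start with $S=\emptyset$. Expanding $\log(m_i/q)$ to second order in the inequality
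$$P\geq(1-O(1/q))g\geq(1-O(1/q))q^\alpha$$
gives $\sum(m_i-q)^2=O(q)$. As $\sum(m_i-q)=-j$, the numbers $\eta_i=q/m_i-1=o(1)$ satisfy
\begin{equation}\label{eeta}
\sum_i\eta_i=O(1/q)\qquad\text{and}\qquad\sum_i\eta_i^2=O(1/q).
\end{equation}
In Lemma \ref{lbon}, applied to the sets $Q_i$ and the cross edges, we thus have by (\ref{exi})
$$q^2W=\nu+\sum_i d_i\eta_i+O\Big(\sum_i d_i\eta_i^2\Big)=\nu+o(\xi+1).$$
Since $G-X$ is $(k-j)$-connected, at least $k-j$ vertices of each $Q_i$ meet cross edges. So, if $c(v)$ is the number of cross edges at $v$, then $\sum_v\max\{c(v)-1,0\}\leq\xi$. As $c(v)=o(q)$, we get $b\leq o(q)\,\xi$. With $W_0=\nu_0/q^2$ and $\xi\leq 2(\nu-\nu_0)+1$, Lemma \ref{lbon} yields
\begin{align}
\sharp_\emptyset&\leq P\left(1-W_0+\frac{W_0^2}{2}-\frac{\nu-\nu_0-o(\xi+1)}{q^2}\right),\label{e0}\\
\sharp'_\emptyset&=P\left(1-W_0+\frac{W_0^2}{2}+o(q^{-2})\right).\label{e0p}
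\end{align}

Now let $S\neq\emptyset$. Call $Q_i$ {\it ordinary} if $d_i=k-j$ and every vertex of $X$ has exactly one neighbor in $Q_i$. Only $o(q)$ cliques are not ordinary, and they meet $o(q)$ cross edges in total. Exactly $k$ edges leave an ordinary clique, and by $k$-connectivity their ends in this clique are distinct. In particular, only $o(q)$ cross edges have an end in $N_G(X)$. Lemma \ref{lbon}, applied to the sets $Q_i\setminus N_G(x)$ with $i\neq\iota(x)$, gives
\begin{align*}
\sharp_{\{x\}}&\leq T_{\{x\}}\left(1+(1+o(1))\frac{z(x)}{q}\right)\big(1-W_0+o(1/q)\big),\\
\sharp'_{\{x\}}&\geq T_{\{x\}}\big(1-W_0-o(1/q)\big).
\end{align*}
For $|S|\geq 2$, each ordinary clique contains exactly $m_i-|S|$ vertices outside $N_G(S)$. Hence $\sharp_S\leq(1+o(1))T_S$, while $\sharp'_S\geq(1-o(1))T_S$.

Summing over $S$, and using (\ref{exi}) and (\ref{eT}), we obtain
$$0\leq\sharp\alpha(G)-\sharp\alpha(G')\leq\frac{P}{q^2}\Big(-(\nu-\nu_0)+e^{-\tau}\xi+o(\xi+1)\Big).$$
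If $\nu>\nu_0$, then $\xi\leq 3(\nu-\nu_0)$, and the right-hand side is negative. Thus $\nu=\nu_0$.

For $j=0$, compare (\ref{e0}) with the version of (\ref{e0p}) for a $0$-hub graph on the cliques of $G(n,\alpha)$. This gives $P\geq(1-o(q^{-2}))g$. The remaining assertions follow from (\ref{ebal}), (\ref{e0}), and (\ref{e0p}).
\end{proof}

For $q\to\infty$, we have $g-g(n-k,\alpha)=(1+o(1))kg/q$. Hence Theorem \ref{tasy} follows from Claim \ref{c2}(c) if $t_0>0$. If $t_0=0$, it follows from Claim \ref{c3}, because the minimum in the theorem is then $\nu_0/(kq)$.

\begin{claim}\label{c4}
If $j=0$ and $k=2\ell$ is even, then $G\cong L_k(n,\alpha)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c4}]
By Claim \ref{c3}, exactly $k$ edges leave each $Q_i$, and their ends in $Q_i$ are distinct. So $G$ is a $0$-hub graph, and we may assume that $\alpha\geq 3$. Let $a_{ii'}$ be the number of edges between $Q_i$ and $Q_{i'}$. At least $k$ edges leave $Q_i\cup Q_{i'}$, so $a_{ii'}\leq\ell$. With $w_{ii'}=a_{ii'}/(m_im_{i'})$, inclusion and exclusion gives $\sharp\alpha(G)=g\mu(1)$, where
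$$\mu(z)=\sum_M\prod_{ii'\in M}(-zw_{ii'}),$$
and $M$ runs over the matchings on $\{1,\ldots,\alpha\}$.

Heilmann and Lieb \cite{heli} proved that, for all non-negative edge weights, this polynomial has only positive real zeros. Write $\mu(z)=\prod_h(1-\theta_hz)$, and let $p_r=\sum_h\theta_h^r$. Comparing coefficients gives
\begin{align*}
p_1&=\sum_{i<i'}w_{ii'}=\ell\sum_i\frac{1}{m_i^2}-\frac12\sum_{i<i'}a_{ii'}\left(\frac1{m_i}-\frac1{m_{i'}}\right)^2,\\
p_2&=\sum_i\Big(\sum_{i'}w_{ii'}\Big)^2-\sum_{i<i'}w_{ii'}^2.
\end{align*}
Substitute $1/m_i=(1+\eta_i)/q$, where now $\eta_i=O(1/q)$, and write $a_{ii'}^2=\ell a_{ii'}-a_{ii'}(\ell-a_{ii'})$. Since the multigraph is $k$-regular and $\alpha=O(q)$, (\ref{eeta}) gives
$$q^4p_2=(k^2-\ell^2)\alpha+(1+o(1))\sum_{i<i'}a_{ii'}(\ell-a_{ii'})+o(1).$$
In particular, $p_2=O(q^{-3})$, and so
$$\log\mu(1)=-p_1-\frac{p_2}{2}+O(p_2^{3/2})=-p_1-\frac{p_2}{2}+o(q^{-4}).$$

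Compare $G$ with a cyclic arrangement of its cliques, with $\ell$ edges between consecutive ones, in which no two cliques of the rarer order are consecutive. This arrangement has the largest possible number of edges between cliques of different orders, so it minimizes $p_1$. It also has $\sum a_{ii'}(\ell-a_{ii'})=0$. As $G$ is extremal, this sum vanishes for $G$ too. Hence the multigraph of $G$ is an $\ell$-fold cycle, and Lemma \ref{lcyc} applies.
\end{proof}

\begin{claim}\label{c5}
If $j=k$ and $n\geq(k+1)\alpha+k$, then $G$ is a $k$-hub graph.
\end{claim}
\begin{proof}[Proof of Claim \ref{c5}]
We have $\alpha\to\infty$ and $m_i\geq k+1$. Either $q$ is bounded and $\nu=0$, or $q\to\infty$ and $\nu=\xi/2=o(q)$. For an independent set $S\subseteq X$, let
$$D(S)=\{i:|Q_i\setminus N_G(S)|\leq\nu\}.$$
For $i\notin D(S)$, the set $Q_i\setminus N_G(S)$ contains a vertex that meets no cross edge. Hence $|D(S)|\geq|S|$. Moreover, a set counted by $\sharp_S$ meets all these cliques $Q_i$, and it misses exactly $|S|$ of the others. Since $\binom{d}{s}\leq(s+1)^{d-s}$, every $D\subseteq D(S)$ with $|D|=|S|$ satisfies
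\begin{equation}\label{ea}
\sharp_S\leq\prod_{i\notin D}a_i,\qquad\text{where }a_i=\begin{cases}(k+1)\nu&\text{if }i\in D(S),\\ |Q_i\setminus N_G(S)|&\text{otherwise.}\end{cases}
\end{equation}
If $Q_i$ meets no cross edge, then $k$-connectivity and K\H{o}nig's theorem provide a matching of $X$ into $Q_i$, so $a_i\leq m_i-|S|$. At most $2\nu$ cliques are not of this kind. Therefore
\begin{equation}\label{eb}
\sharp_S\leq\big(1+O(\nu/q)\big)\prod_{i\notin D}(m_i-|S|).
\end{equation}

Choose $\iota(x)\in D(\{x\})$ for each $x\in X$. Let $G'$ be the $k$-hub graph with the cliques $Q_i\cup\iota^{-1}(i)$, so that $\sharp'_S=T_S$ whenever $\iota$ is injective on $S$. The numbers $T_{\{x\}}$ all have the same order of magnitude. For $|S|\geq 2$, the bound (\ref{eb}) is $o(T_{\{x\}})$: it is smaller by a factor $O(1/q)$ if $q\to\infty$, and by a factor $e^{-\Omega(\alpha)}$ if $q$ is bounded.

Suppose that some $x\in X$ has at least $\max\{2,m_i/(2k)\}$ neighbors in a clique $Q_i$ with $i\neq\iota(x)$. Then $a_i\leq(1-\frac1{4k})(m_i-1)$ in (\ref{ea}) for $S=\{x\}$, and so $\sharp_{\{x\}}\leq(1-\frac1{4k}+o(1))T_{\{x\}}$. Together with (\ref{eb}) and $\sharp_\emptyset\leq P$, this gives the contradiction
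$$\sharp\alpha(G)<P+\sum_{x\in X}T_{\{x\}}\leq\sharp\alpha(G').$$
Thus, for $i\notin\iota(S)$, the set $S$ has at most $\max\{k,m_i/2\}<m_i-\nu$ neighbors in $Q_i$. It follows that $D(S)=\iota(S)$ and that $\iota$ is injective on every independent set $S\subseteq X$.

Suppose that $\nu>0$, so that $q\to\infty$. Lemma \ref{lbon} with $b\leq\nu^2$ gives $\sharp_\emptyset\leq P(1-(1-o(1))\nu/q^2)$. By (\ref{ea}), we have $\sharp_{\{x\}}\leq T_{\{x\}}(1+(1+o(1))z(x)/q)$, and $\sum z(x)\leq 2\nu$ by (\ref{exi}). Using (\ref{eT}), and (\ref{eb}) for $|S|\geq 2$, we obtain the contradiction
$$\sharp\alpha(G)-\sharp\alpha(G')\leq\big(-1+2e^{-\tau}+o(1)\big)\frac{\nu P}{q^2}<0.$$

So $\nu=0$. Now each $Q_i\cup\iota^{-1}(i)$ is a clique of $G$, and the matchings found above show that $G$ has a spanning subgraph isomorphic to $G'$. Every clique of $G'$ contains a vertex with no neighbor outside it, so any two non-adjacent vertices of $G'$ lie in a common maximum independent set. Since $G$ is extremal, it has no further edge.
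\end{proof}

Claims \ref{c1} to \ref{c5} prove Theorem \ref{tstr}. For $k=2$, we have $j\in\{0,2\}$, and $j=2$ if $n<3\alpha+2$. Hence Theorem \ref{ttwo} follows from Claim \ref{c4} and one last claim.

\begin{claim}\label{c6}
If $j=k=2$, then $\sharp\alpha(G)=\sharp\alpha(H(n,\alpha))$. If also $n\geq 3\alpha+2$, then $G\cong H(n,\alpha)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c6}]
We first show that $G-X\cong G(n-2,\alpha)$. By Claims \ref{c1} and \ref{c5}, we may assume that $q\to\infty$ and that $G$ is a $2$-hub graph. Suppose that $m_a\geq m_b+2$, and consider the $2$-hub graph with one vertex moved from $Q_a$ to $Q_b$. The term $T_\emptyset$ grows by at least $\prod_{i\neq a,b}m_i$. Each of the at most three other terms $T_S$ can only decrease if $b\in\iota(S)$ and $a\notin\iota(S)$, and then by at most
$$\prod_{i\neq a,b}(m_i-1)\leq(e^{-\tau}+o(1))\prod_{i\neq a,b}m_i.$$
As $3e^{-\tau}<1$, this contradicts the extremality of $G$.

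Let $X=\{x,y\}$ and $m_1\leq\dots\leq m_\alpha$. Every independent set $S\subseteq X$ dominates at least $|S|$ of the cliques, and exactly $|S|$ if $\sharp_S>0$. By $2$-connectivity, both $x$ and $y$ have a neighbor in each $Q_i$, and $|Q_i\setminus N_G(X)|\leq\max\{m_i-2,0\}$. Hence
$$\sharp_{\{x\}},\ \sharp_{\{y\}}\leq\prod_{i=2}^\alpha(m_i-1)\qquad\text{and}\qquad\sharp_X\leq\prod_{i=3}^\alpha\max\{m_i-2,0\}.$$
This gives $\sharp\alpha(G)\leq\sharp\alpha(H(n,\alpha))$, unless $m_1<m_2$ and $\sharp_X>0$.

In that case, $m_2=\dots=m_\alpha=m_1+1\geq 3$, and $X$ dominates a clique of this order. So one of the hubs, say $x$, has two neighbors in such a clique, and $\sharp_{\{x\}}\leq(m_2-2)(m_2-1)^{\alpha-2}$. This falls short of the above bound by $(m_2-1)^{\alpha-2}>\sharp_X$, which gives the contradiction $\sharp\alpha(G)<\sharp\alpha(H(n,\alpha))$.

Finally, if $n\geq 3\alpha+2$, then $G$ is a $2$-hub graph by Claim \ref{c5}. By (\ref{ehub}), equality forces both hubs to be attached to smallest cliques $Q_i$, and to different ones if $m_1=m_2$. Thus $G\cong H(n,\alpha)$.
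\end{proof}

All three theorems are now proved.
\end{proof}

\begin{thebibliography}{99}
\bibitem{alsp} N. Alon and J.H. Spencer, The Probabilistic Method, 4th edition, Wiley, 2016.
\bibitem{bojo} N. Bougard and G. Joret, Tur\'an's theorem and $k$-connected graphs, Journal of Graph Theory 58 (2008) 1--13.
\bibitem{deza} A. De Luca and L.Q. Zamboni, On the extremal values of the cyclic continuants of Motzkin and Straus, arXiv:2108.11313.
\bibitem{deob} T. Derikvand and M.R. Oboudi, On the number of maximum independent sets of graphs, Transactions on Combinatorics 3 (2014) 29--36.
\bibitem{fu} Z. F\"uredi, The number of maximal independent sets in connected graphs, Journal of Graph Theory 11 (1987) 463--470.
\bibitem{grgrgu} J.R. Griggs, C.M. Grinstead, and D.R. Guichard, The number of maximal independent sets in a connected graph, Discrete Mathematics 68 (1988) 211--220.
\bibitem{ha} F. Harary, The maximum connectivity of a graph, Proceedings of the National Academy of Sciences USA 48 (1962) 1142--1146.
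\bibitem{heli} O.J. Heilmann and E.H. Lieb, Theory of monomer-dimer systems, Communications in Mathematical Physics 25 (1972) 190--232.
\bibitem{lewa} F. Lehner and S. Wagner, Maximizing the number of independent sets of fixed size in connected graphs with given independence number, Graphs and Combinatorics 33 (2017) 1103--1118.
\bibitem{mora} E. Mohr and D. Rautenbach, On the maximum number of maximum independent sets in connected graphs, arXiv:1806.10424.
\bibitem{momo} J.W. Moon and L. Moser, On cliques in graphs, Israel Journal of Mathematics 3 (1965) 23--28.
\bibitem{wa} S. Wang, Independent sets and balanced cycle-linkings in 2-connected graphs, arXiv:2609.15637.
\bibitem{zy} A.A. Zykov, On some properties of linear complexes, Matematicheskii Sbornik 24 (1949) 163--188.
\end{thebibliography}

\end{document}
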